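\documentclass[aps,pre,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Wc}{\mathcal{W}_{\mathrm{cf}}}
\newcommand{\Sirr}{\Delta S^{\mathrm{irr}}}
\newcommand{\Smin}{\Delta S^{\mathrm{irr},*}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Minimum entropy production, logical operations and collision-free transport for continuous-time Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least entropy production with which a Markov jump process can carry several distinguishable initial distributions to their respective targets, using a single protocol and a given mean number of transitions.
For one distribution, the answer is known to be set by the Wasserstein distance on the graph of states.
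We show that in general it is set by a larger distance, in which probability bound for different targets may never share a state.
This gives the exact minimal dissipation of any deterministic logical operation on any graph, including reversible gates for which the Wasserstein bound is zero.
We also derive a speed limit that holds at finite error, with one correction that is independent of the number of states and another that is independent of the activity.
The minimum is approached by conservative forces, but computing it is NP-hard.
We evaluate it for arbitrary functions on a complete graph, for a bit on a ring and for the NOT, CNOT and Toffoli gates on a spin register.
\end{abstract}

\maketitle

\section{Introduction and overview}

A physical process that is completed in finite time dissipates, and optimal transport theory tells us by how much.
For overdamped diffusion, the least entropy production needed to connect two distributions is given by their quadratic Wasserstein distance \cite{Aur11}.
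The corresponding result for jump processes is due to Dechant \cite{Dec22}.
If $\mathcal{W}$ is the Wasserstein distance between the initial and final distribution on the graph of allowed transitions, and $\av{M}$ is the mean number of transitions, then
\begin{align}
\Sirr \geq 2 \mathcal{W} \artanh\big(\mathcal{W}/\av{M}\big) , \label{dechant}
\end{align}
and conservative forces saturate the bound.
This sharpens the speed limit of Ref.~\cite{Shi18}.
Van Vu and Saito obtained an analogous formula in terms of the state mobility \cite{Van23}, and Nagayama, Yoshimura and Ito unified the two using general measures of activity \cite{Nag25}.
Other work treats edgewise kinetic constraints \cite{Dec26}, the dissipation of subsystems \cite{Kam24} and, for diffusions, multi-bit gates defined by constraints on the final distribution \cite{Kli25}.

In these results, the task is to reach a final distribution, regardless of which initial state ends up where.
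For a device that processes information, however, the assignment of outputs to inputs is the task.
A NOT gate acting on an unbiased bit leaves the distribution unchanged, so that \Eq{dechant} reduces to the second law.
Owen, Kolchinsky and Wolpert showed that such a gate needs hidden states, and that with them any map can be realized reversibly in the quasistatic limit \cite{Owe19}.
They also related the number of hidden states to the number of time steps \cite{Wol19}.
The minimal dissipation at finite activity is not determined by their results.
The static theory of simultaneous transport \cite{Wan22} does not determine it either, because there distributions with disjoint supports are transported independently of each other.

Here we solve this problem.
We divide the initial distribution into parts with disjoint supports and assign to each part its own target.
Since the transition rates depend only on the present state, two parts that meet cannot be separated again, and so they have to avoid each other.
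We define a collision-free Wasserstein distance $\Wc$ that accounts for this.
Our main result is that the minimum entropy production, on any graph and in the limit of vanishing error, is
\begin{align}
\Smin = 2 \Wc \artanh\big(\Wc/\av{M}\big) . \label{intro-main}
\end{align}
For a single part, $\Wc = \mathcal{W}$ and we recover the theorem of Ref.~\cite{Dec22}.
Otherwise $\Wc \geq \mathcal{W}$, and $\Wc$ can exceed by an arbitrary factor even the sum of the Wasserstein distances of the individual parts.
For a logical operation, $\Wc$ is a weighted number of moves in a pebble game of the type of the 15-puzzle \cite{Wil74,Kor84}.
The main difficulty lies in the lower bound.
At small dissipation, trajectories jump back and forth many times, and we have to show that the much smaller \emph{net} current already pays for a complete solution of the puzzle.

Section~\ref{sec-setup} states the problem and Section~\ref{sec-distance} defines the distance.
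In Section~\ref{sec-current}, we bound the net current of an arbitrary protocol with a finite error.
Section~\ref{sec-minent} constructs optimal protocols, which completes the proof of \Eq{intro-main}, and extends the result to the state mobility.
Section~\ref{sec-examples} contains explicit values, the hardness result and an example which shows that our size-independent error term is sharp.
The longest estimate and the case of overlapping initial distributions are treated in the appendices.

\section{Continuous-time Markov processes and labeled distributions} \label{sec-setup}

The states $1,\ldots,N$ are the vertices of a connected graph with graph distance $d_\text{G}$.
A \emph{protocol} is a set of bounded, piecewise continuous rates $W_t(i,j) \geq 0$ for jumps from $j$ to $i$ during $0 \leq t \leq \tau$.
The rates vanish unless $i$ and $j$ are adjacent, and $W_t(i,j) = 0$ if and only if $W_t(j,i) = 0$.
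As in Ref.~\cite{Dec22}, a protocol may close edges temporarily.
In terms of the fluxes and currents
\begin{align}
F_t(i,j) = W_t(i,j) p_t(j), \qquad J_t(i,j) = F_t(i,j) - F_t(j,i),
\end{align}
the master equation is $d_t p_t(i) = \sum_j J_t(i,j)$.
The entropy production, the mean number of transitions and the integrated net current are
\begin{align}
\Sirr = \frac12 \int_0^\tau \! dt \sum_{i,j} J_t(i,j) \ln \frac{F_t(i,j)}{F_t(j,i)}, \qquad
\av{M} = \int_0^\tau \! dt \sum_{i,j} F_t(i,j), \qquad
\ell = \frac12 \int_0^\tau \! dt \sum_{i,j} |J_t(i,j)| .
\end{align}
Note that $\ell \leq \av{M}$.
An edge with traffic $D = F(i,j) + F(j,i)$ produces entropy at the rate $D \phi(|J|/D)$, where $\phi(x) = 2x \artanh x$ is convex.
Jensen's inequality therefore gives the known bound \cite{Dec22,Nag25}
\begin{align}
\Sirr \geq \Phi\big(\ell,\av{M}\big) \qquad \text{with} \qquad \Phi(x,m) = 2 x \artanh(x/m) . \label{jensen}
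\end{align}
We set $\Phi(0,m) = 0$, and $\Phi(x,m) = \infty$ if $x > 0$ and $x \geq m$.
Then $\Phi$ is nondecreasing in $x$ and nonincreasing in $m$.
Equation~(\ref{dechant}) follows from \Eq{jensen} and $\ell \geq \mathcal{W}$.
It is this last inequality that we are going to improve.

A \emph{task} is specified by writing the initial and target probability vectors as sums of nonnegative parts,
\begin{align}
\bm{\mu} = \sum_{a=1}^K \bm{\mu}^a, \qquad \bm{\nu} = \sum_{a=1}^K \bm{\nu}^a, \qquad \Vert \bm{\mu}^a \Vert_1 = \Vert \bm{\nu}^a \Vert_1 > 0 .
\end{align}
The $\bm{\mu}^a$ have pairwise disjoint supports, and so do the $\bm{\nu}^a$.
We call $a$ the \emph{label}.
Let $\bm{p}^a_t$ solve the master equation with $\bm{p}_0^a = \bm{\mu}^a$, using the same protocol for all labels, so that $\bm{p}_t = \sum_a \bm{p}_t^a$.
The \emph{error} of the protocol is
\begin{align}
\epsilon = \frac12 \sum_a \Vert \bm{p}^a_\tau - \bm{\nu}^a \Vert_1 = \sum_{a,i} \big(p_\tau^a(i) - \nu^a(i)\big)_+ , \label{error}
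\end{align}
where $x_+ = \max(x,0)$.
The choice $K = 1$ is the problem of Ref.~\cite{Dec22}.
To describe the evaluation of a function $f$ from input states to output states, we let the label of the input $x$ be $f(x)$ and concentrate $\bm{\nu}^a$ on the state $a$.
Then $\epsilon$ is the probability of a wrong output.
More general choices describe logical states that consist of many microstates.

With bounded rates, there is always a chance that no jump occurs, so the error can usually not be made exactly zero.
We therefore define the minimum entropy production, for $m > 0$, as
\begin{align}
\Smin(m) = \lim_{\delta \downarrow 0} \, \inf \big\lbrace \Sirr : \epsilon \leq \delta, \ \av{M} \leq m \big\rbrace , \label{min-def}
\end{align}
where the infimum is over all protocols, and is infinite if no protocol meets the constraints.

\section{Collision-free Wasserstein distance} \label{sec-distance}

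Recall that $\mathcal{W}(\bm{\mu},\bm{\nu})$ is the minimum of $\sum_{x,y} \Pi(y,x) d_\text{G}(y,x)$ over all couplings $\Pi$ of $\bm{\mu}$ and $\bm{\nu}$.
We replace $d_\text{G}$ by the number of steps in a pebble game.
A \emph{token} with label $a$ is a pair $(y,x)$ with $x \in \supp \bm{\mu}^a$ and $y \in \supp \bm{\nu}^a$.
A \emph{schedule} for a set of tokens starts with every token on its state $x$ and ends with every token on its state $y$.
It consists of finitely many moves, each of which takes one token along one edge to a state that holds no token of a different label.
Tokens with the same label may share a state.
Removing tokens from a schedule leaves a schedule.

Let $n(y,x)$ be the number of moves made by the token $(y,x)$.
For $\eta \geq 0$ we define
\begin{align}
\Wc^\eta = \min \sum_{(y,x)} \Pi(y,x) \, n(y,x) . \label{wcf}
\end{align}
The minimum is over all sets of tokens, all schedules for them, and all token weights $\Pi(y,x) \geq 0$ with
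\begin{align}
\sum_y \Pi(y,x) \leq \mu(x), \qquad \sum_x \Pi(y,x) \leq \nu(y), \qquad \sum_{x,y} \Pi(y,x) \geq 1 - \eta . \label{marginals}
\end{align}
If no admissible choice exists, then $\Wc^\eta = \infty$.
The parameter $\eta$ is the amount of probability that may be discarded, and $\Wc^\eta$ is nonincreasing in $\eta$.
The \emph{collision-free Wasserstein distance} is $\Wc = \Wc^0$, for which $\Pi$ is a coupling.
We need three of its properties.

First, if a schedule visits the same arrangement of tokens twice, then deleting the moves in between does not increase any $n(y,x)$.
Hence only finitely many schedules are relevant.
For each of them the admissible weights form a compact set, so the minimum in \Eq{wcf} is attained.
Moreover,
\begin{align}
\lim_{\eta \downarrow 0} \Wc^\eta = \Wc . \label{limit}
\end{align}
Indeed, the limit is at most $\Wc$ by monotonicity.
If it is finite, we choose a sequence $\eta \to 0$ along which the optimal schedule is fixed and the optimal weights converge.
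The limiting weights are admissible for $\eta = 0$, which gives the opposite inequality.

Second, since $n(y,x) \geq d_\text{G}(y,x)$, we have
\begin{align}
\Wc \geq \sum_a \mathcal{W}(\bm{\mu}^a,\bm{\nu}^a) \geq \mathcal{W}(\bm{\mu},\bm{\nu}) . \label{hierarchy}
\end{align}
For $K = 1$, every token can follow a shortest path, and all three quantities agree.
The middle expression is the distance that appears if \Eq{dechant} is applied to each label separately.

Third, when the task is a function $f$, each input $x$ has exactly one token $(f(x),x)$, so that $\Wc = \min \sum_x \mu(x) \, n(f(x),x)$.
Let $\mu_\text{min}$ be the smallest nonzero input probability.
For $\eta < \mu_\text{min}$, \Eq{marginals} forces every token to be present, with a weight of at least $\mu(x) - \eta$.
Consequently
\begin{align}
\Wc^\eta \geq \big( 1 - \eta/\mu_\text{min} \big) \Wc . \label{function-eta}
\end{align}

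\section{Minimal current at finite error} \label{sec-current}

In this section we show that, for every task and every protocol,
\begin{align}
\ell \geq \Wc^\eta \qquad \text{with} \qquad
\eta = \min \Big\lbrace 2 \epsilon + \sqrt{\epsilon \av{M}} + \sqrt{\epsilon \ell}, \ \ 16^{N+3} \epsilon \Big\rbrace . \label{current-bound}
\end{align}
The first expression for $\eta$ depends neither on the graph nor on the number of labels.
The second one holds uniformly in the activity.
The idea is to divide the graph into moving territories, one for each label, and to show that the net current rarely leads from one territory into another.

We begin with the territories.
Choose a partition of the states into sets $B^a \supseteq \supp \bm{\nu}^a$.
Let $u_t^a(j)$ be the probability that the system is in $B^a$ at time $\tau$, given that it is in state $j$ at time $t$.
The probability vector $\bm{u}_t(j) = (u_t^1(j),\ldots,u_t^K(j))$ is Lipschitz continuous in $t$ and obeys the backward equation
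\begin{align}
d_t \bm{u}_t(j) = - \sum_i W_t(i,j) \big( \bm{u}_t(i) - \bm{u}_t(j) \big) . \label{backward}
\end{align}
For $j \in B^a$, its final value is the unit vector $\bm{e}^a$.
Since $\bm{\nu}^a$ vanishes outside $B^a$, \Eq{error} implies
\begin{align}
\sum_{a,j} \mu^a(j) \big( 1 - u_0^a(j) \big) = \sum_a \sum_{i \notin B^a} p_\tau^a(i) \leq \epsilon . \label{readout}
\end{align}
Writing $|\cdot|$ for the Euclidean norm, the master equation and \Eq{backward} give
$d_t \sum_j p_t(j) |\bm{u}_t(j)|^2 = \sum_{i,j} F_t(i,j) |\bm{u}_t(i) - \bm{u}_t(j)|^2$.
We integrate this and use $1 - |\bm{u}|^2 \leq 2(1-u^a)$, which holds for any $a$, to find
\begin{align}
Q \equiv \int_0^\tau \! dt \sum_{i,j} F_t(i,j) \, |\bm{u}_t(i) - \bm{u}_t(j)|^2 = \sum_j \mu(j) \big( 1 - |\bm{u}_0(j)|^2 \big) \leq 2 \epsilon . \label{qv}
\end{align}
The \emph{territory} of label $a$ at time $t$ is
\begin{align}
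R_t^a = \big\lbrace j : u_t^a(j) > u_t^b(j) \ \text{for all} \ b \neq a \big\rbrace .
\end{align}
Different territories are disjoint, and $R_\tau^a = B^a$.
If $j \notin R_t^a$, then $u^b \geq u^a$ for some $b \neq a$, and thus
\begin{align}
u_t^a(j) \leq \frac12 \qquad \text{and} \qquad |\bm{u}_t(j) - \bm{e}^a|^2 \geq (1-u^a)^2 + (u^a)^2 \geq \frac12 . \label{outside}
\end{align}

Next, we introduce an auxiliary jump process $Z_t$ that carries only the net current, a device known from Bell's jump dynamics \cite{Bel87}.
It starts from $\bm{\mu}$ and has the rates $J_t(i,j)_+/p_t(j)$, which we set to zero if $p_t(j) = 0$.
Because $J_t(i,j)_+ \leq F_t(i,j)$, these rates are bounded by $W_t(i,j)$.
The vector $\bm{p}_t$ solves the master equation of this process, so $Z_t$ has the distribution $\bm{p}_t$ at all times and makes $\ell$ jumps on average.
The label of a trajectory of $Z$ is that of its initial state.
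We call a trajectory with label $a$ \emph{good} if, for all $t$, both $Z_t$ and the left limit $Z_{t-}$ lie in $R_t^a$.
Otherwise it is \emph{bad}, and we denote the probability of this by $\beta$.

The good trajectories provide a schedule.
Let $\Pi(y,x)$ be the probability that $Z$ is good, starts in $x$ and ends in $y$.
For each pair with $\Pi(y,x) > 0$, select a good trajectory from $x$ to $y$ with the least possible number $n(y,x)$ of jumps.
Then $\sum \Pi(y,x) n(y,x) \leq \ell$.
Perform the jumps of all selected trajectories in chronological order, breaking ties arbitrarily.
A trajectory with label $a$ that jumps at time $t$ lands in $R_t^a$.
A trajectory with label $b \neq a$ is in $R_t^b$, both before and after any jump that it makes at the same time.
Hence every move is allowed.

The weights $\Pi$ have total mass $1 - \beta$, and their marginals are bounded by $\bm{\mu}$ and $\bm{p}_\tau$.
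We reduce them until the second marginal is bounded by $\bm{\nu}$, which removes a mass of at most $\sum_y (p_\tau(y) - \nu(y))_+ \leq \epsilon$.
A pair with label $a$ that still has positive weight satisfies $y \in B^a$ and $\nu(y) > 0$, so it is a token.
Dropping all other pairs, we obtain
\begin{align}
\ell \geq \Wc^{\beta + \epsilon} . \label{beta-bound}
\end{align}

It remains to estimate $\beta$.
For a trajectory with label $a$, consider the curve in $\mathbb{R}^K$ that goes straight from $\bm{e}^a$ to $\bm{u}_0(Z_0)$ and then follows $\bm{u}_t(Z_t)$, with jumps replaced by straight segments.
Let $V$ be its length.
The curve ends at one of the unit vectors.
If this is not $\bm{e}^a$, then $V \geq \sqrt{2}$.
If it is $\bm{e}^a$ and the trajectory is bad, then by \Eq{outside} the curve reaches a distance $1/\sqrt{2}$ from $\bm{e}^a$ and returns, so again $V \geq \sqrt{2}$.
Thus $\beta \leq \av{V}/\sqrt{2}$.

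Since $|\bm{u} - \bm{e}^a| \leq \sqrt{2}(1-u^a)$, the first segment has a mean length of at most $\sqrt{2}\epsilon$ by \Eq{readout}.
The motion between jumps is bounded using \Eq{backward}, and the jumps occur with flux $J_t(i,j)_+$.
Therefore
\begin{align}
\av{V} \leq \sqrt{2} \epsilon + \int_0^\tau \! dt \sum_{i,j} \big( F_t(i,j) + J_t(i,j)_+ \big) |\bm{u}_t(i) - \bm{u}_t(j)|
\leq \sqrt{2} \epsilon + \Big( \sqrt{\av{M}} + \sqrt{\ell} \Big) \sqrt{Q} ,
\end{align}
where we used the Cauchy-Schwarz inequality and $J_+ \leq F$.
With \Eq{qv}, this yields $\beta \leq \epsilon + \sqrt{\epsilon \av{M}} + \sqrt{\epsilon \ell}$.
A different argument, which uses that $\bm{u}_t(j)$ takes at most $N$ values at any time, gives
\begin{align}
\beta + \epsilon \leq 16^{N+3} \epsilon , \label{beta-finite}
\end{align}
see Appendix~\ref{app-crossing}.
Inserting the two estimates into \Eq{beta-bound} proves \Eq{current-bound}.

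\section{Minimum entropy production at fixed activity} \label{sec-minent}

Combining Eqs.~(\ref{jensen}) and (\ref{current-bound}), we find for every protocol
\begin{align}
\Sirr \geq 2 \Wc^\eta \artanh \bigg( \frac{\Wc^\eta}{\av{M}} \bigg) . \label{finite-error}
\end{align}
In terms of the time-averaged activity $\bar{\chi} = \av{M}/\tau$, and for $\Wc^\eta > 0$, this is the speed limit
\begin{align}
\tau \geq \frac{\Wc^\eta}{\bar{\chi} \tanh \big( \Sirr / (2 \Wc^\eta) \big)} .
\end{align}
Here $\eta$ may be replaced by the larger value $2\epsilon + 2\sqrt{\epsilon \av{M}}$, which does not involve $\ell$.
For a function, \Eq{function-eta} turns these into explicit bounds in terms of $\Wc$ and $\epsilon$.
For a given process we are free to choose the task, and the choice $K = 1$, $\bm{\nu} = \bm{p}_\tau$ reproduces \Eq{dechant}.
Letting the error go to zero and using \Eq{limit}, we obtain $\Smin(m) \geq \Phi(\Wc,m)$.

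We now show that this value is approached.
Only the case $0 < \Wc < m$ needs attention, since $\Wc = 0$ requires no transitions and $\Wc \geq m$ gives $\Phi = \infty$.
Take an optimal schedule with positive weights and a total of $n_\text{tot}$ moves, and assign to each move a time interval of length $\Delta t = \tau/n_\text{tot}$.
Let $\bm{\rho}_t$ be the distribution of the token weights, interpolated linearly during each move.
We fix a small $\kappa > 0$ and set $\hat{p}_t(i) = \rho_t(i) + \kappa$ and $q = \Wc/m$.
While a token of weight $w$ moves from $j$ to $i$, we close all other edges and use
\begin{align}
W_t(i,j) = \frac{1+q}{2q} \, \frac{w}{\Delta t \, \hat{p}_t(j)}, \qquad W_t(j,i) = \frac{1-q}{2q} \, \frac{w}{\Delta t \, \hat{p}_t(i)} . \label{rates}
\end{align}
These are the constant-affinity rates of Ref.~\cite{Dec22} for a single edge, and the shift $\kappa$ keeps them bounded.
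They satisfy detailed balance at every instant, because only one edge is open.
The unnormalized vector $\hat{\bm{p}}_t$ solves the master equation, with current $w/\Delta t$, traffic $w/(q \Delta t)$ and affinity $2 \artanh q$.
The weights of all moves add up to $\Wc$, so this solution has
\begin{align}
\av{M}[\hat{\bm{p}}] = \Wc/q = m, \qquad \Sirr[\hat{\bm{p}}] = 2 \Wc \artanh q = \Phi(\Wc,m) .
\end{align}

The actual process starts from $\bm{\mu}$ instead of $\hat{\bm{p}}_0$.
The difference $\bm{d}_t = \hat{\bm{p}}_t - \bm{p}_t$ is a nonnegative solution of the master equation with total mass $N\kappa$.
In particular, $\av{M} \leq m$.
For any nonnegative solution, the entropy production is the change of $S(\bm{p}) = -\sum_i p(i) \ln p(i)$ plus the term $\int dt \sum_{i,j} W_t(i,j) p_t(j) \ln [W_t(i,j)/W_t(j,i)]$, which is linear in $\bm{p}_t$.
Since $\Sirr[\bm{d}] \geq 0$, it follows that
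\begin{align}
\Sirr[\bm{p}] \leq \Sirr[\hat{\bm{p}}] + \Big[ S(\bm{p}_t) + S(\bm{d}_t) - S(\bm{p}_t + \bm{d}_t) \Big]_{t=0}^{t=\tau} .
\end{align}
The last term vanishes as $\kappa \to 0$, because $S$ is uniformly continuous on bounded sets.

To bound the error, let $T$ be the transition matrix of one move of a token with label $a$.
Let $\bm{\rho}^b$ and $\bm{\rho}'^b$ be the weight distributions of label $b$ before and after the move.
The matrix $T$ acts only on $i$ and $j$, and these states hold no tokens of other labels.
Hence $T \bm{\rho}^b = \bm{\rho}'^b$ for $b \neq a$.
Since $\hat{\bm{p}}_t$ is a solution, we then have $T \bm{\rho}^a - \bm{\rho}'^a = \kappa (\bm{1} - T \bm{1})$, where $\bm{1} = (1,\ldots,1)$.
The norm $\Vert \cdot \Vert_1$ of this vector is at most $2\kappa$, and later moves do not increase it.
Summing over the moves gives $\epsilon \leq n_\text{tot} \kappa$.
Taking $\kappa \to 0$, we arrive at our main result: for every graph, every task and every $m > 0$,
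\begin{align}
\boxed{\ \Smin(m) = \begin{cases} 2 \Wc \artanh(\Wc/m) & \text{if} \ \Wc < m, \\ \infty & \text{otherwise,} \end{cases} \ } \label{main}
\end{align}
and a finite minimum is approached by conservative forces.

The second expression for $\eta$ in \Eq{current-bound} does not involve the activity, which has two further consequences.
First, a task can be carried out with arbitrarily small error if and only if $\Wc < \infty$, no matter how much activity and dissipation are available.
Second, every lower bound on $\Sirr$ that increases with $\ell$ now holds with $\Wc^\eta$ in place of $\mathcal{W}$.
This applies to all of the bounds for jump processes in Eq.~(38) of Ref.~\cite{Nag25}.
For example, the integrated state mobility of Ref.~\cite{Van23} is
\begin{align}
\Lambda = \frac12 \int_0^\tau \! dt \sum_{i,j} \frac{F_t(i,j) - F_t(j,i)}{\ln F_t(i,j) - \ln F_t(j,i)} ,
\end{align}
and the Cauchy-Schwarz inequality gives $\Sirr \Lambda \geq \ell^2 \geq (\Wc^\eta)^2$.
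The logarithmic mean increases in both arguments, so the protocol in \Eq{rates} has $\Lambda \leq \Lambda[\hat{\bm{p}}] = \Wc/(2 \artanh q)$ for any $0 < q < 1$.
If the constraint $\av{M} \leq m$ in \Eq{min-def} is replaced by $\Lambda \leq \lambda$, the minimum is therefore exactly
\begin{align}
\Smin = \Wc^2/\lambda . \label{mobility}
\end{align}
For $K = 1$, this is the formula of Van Vu and Saito.

\section{Illustrative examples} \label{sec-examples}

\subsection{Functions on a complete graph}

Let $f$ map the set $X = \supp \bm{\mu}$ into itself, and suppose that the graph is complete and has at least one state outside $X$.
Then
\begin{align}
\Wc = \sum_{x : f(x) \neq x} \mu(x) + \sum_{C} \min_{x \in C} \mu(x) , \label{complete}
\end{align}
where $C$ runs over the cycles of $f$ of length at least two.
This is a weighted relative of the counting of cycles in Refs.~\cite{How80,Wol19}.
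For the lower bound, every token with $f(x) \neq x$ has to move.
In addition, the first token of a cycle to move finds its target occupied by a different label, so it moves at least twice.
For the upper bound, we treat the cycles one at a time.
We park the lightest token on the spare state, advance the others, and then move the parked token to its target.
The remaining tokens move directly, in order of the number of iterations of $f$ that take them to a cycle or fixed point.

One spare state is thus as good as any number of them.
Removing edges can only increase $\Wc$, so \Eq{complete} is a lower bound for every graph.
For a NOT gate on an unbiased bit stored in two states, we find $\Wc = 3/2$ and $\Smin = 3 \artanh[3/(2m)]$.
The three distances in \Eq{hierarchy} are $3/2$, $1$ and $0$.

\subsection{Rings and spin registers}

Consider a NOT gate between two adjacent states of a ring with $N \geq 3$ states.
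We unroll the ring onto the integers and let the tokens start at $0$ and $1$.
The second token always stays between $1$ and $N-1$ sites ahead of the first.
Their final displacements are therefore $1 + zN$ and $(z+1)N - 1$ for some integer $z$.
One token has to make at least $N-1$ moves and the other at least one.
This is achieved by sending the lighter token around the ring, so that
\begin{align}
\Wc = 1 + (N-2) \mu_\text{min}, \qquad \sum_a \mathcal{W}(\bm{\mu}^a,\bm{\nu}^a) = 1, \qquad \mathcal{W} = 1 - 2 \mu_\text{min} .
\end{align}
For an unbiased bit, $\Wc = N/2$.
The minimum entropy production then exceeds the value $\Phi(1,m)$, which ignores collisions, by a factor of at least $N^2/4$.

Next, take a register of spins with uniformly distributed inputs, together with one auxiliary spin that starts and ends in a fixed state.
Only single spin flips are allowed, so the graph is a hypercube.
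We consider a gate that flips one target spin for a fraction $g$ of the configurations of the other register spins.
It exchanges pairs of adjacent states.
Both tokens of such a pair make an odd number of moves, because the hypercube is bipartite, and they cannot both make just one.
Each pair thus needs at least four moves.
Four moves suffice, using the ring of four states spanned by the target spin and the auxiliary spin.
Hence
\begin{align}
\Wc = 2g, \qquad \Smin(m) = 4 g \artanh(2g/m) \quad \text{for} \quad m > 2g ,
\end{align}
with $g = 1$, $1/2$ and $1/4$ for the NOT, CNOT and Toffoli gates.
In all three cases $\mathcal{W} = 0$.

\subsection{Sliding puzzles}

If $\bm{\mu}$ is uniform on all states but one and $f$ is injective, then a schedule is a solution of the sliding puzzle on the graph.
We have $\Wc = n^*/(N-1)$, where $n^*$ is the length of a shortest solution.
On the $4 \times 4$ grid, for instance, exchanging two tiles while restoring all others is impossible \cite{Wil74}.
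No protocol on this graph can implement the exchange with arbitrarily small error.

Given a graph, two arrangements of $N-1$ distinct tokens and an integer $k$, it is NP-hard to decide whether $n^* \leq k$ \cite{Gol11}, even on square grids \cite{Rat90}.
By \Eq{main}, $n^* \leq k$ holds if and only if $\Smin$ is finite at $m = (k+1)/(N-1)$.
Furthermore, any finite value of $\Smin(m)$ determines $n^*$.
Computing the minimum entropy production of a logical operation is therefore NP-hard, with the graph given explicitly.
For $K = 1$, by contrast, the distance is the value of a linear program.

\subsection{Exchange without dissipation} \label{sec-exchanger}

Finally, we show that the term $\sqrt{\epsilon \av{M}}$ in \Eq{current-bound} describes a real effect.
The example is a counter-current heat exchanger; sequences of pairwise thermalizations of this kind were used to approximate swaps in Ref.~\cite{Cza23}.
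Take a complete bipartite graph with states $A_1,\ldots,A_n$ and $B_1,\ldots,B_n$, each having probability $\varphi/(2n)$.
The task is to exchange the uniform distributions on the two sides.
The remaining probability $1 - \varphi$ has a third label and stays on an additional state.
Every token with one of the first two labels has to move, so $\Wc^\eta \geq \varphi - \eta$.

We open the edges $(A_i,B_j)$ with $0 \leq j - i < b$ one after the other, in lexicographic order of $(i,j)$.
Both rates on the open edge are equal, and their time integral is $\theta$.
Then $\bm{p}_t$ is constant and all currents vanish, so $\ell = \Sirr = 0$.
There are at most $nb$ such contacts, each contributing $\varphi \theta/n$ transitions, and thus $\av{M} \leq \varphi b \theta$.
Since $\bm{p}_\tau = \bm{\nu}$, the error equals the probability of ending on the wrong side.

At each of its contacts, a trajectory changes sides with probability $s = (1 - e^{-2\theta})/2$.
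Its next contact has $j - i$ larger by one if it is now in $A_i$, and smaller by one if it is in $B_j$.
It therefore enters a row of $b$ scatterers from one end, each scatterer reflects it with probability $s$, and an error occurs if it is transmitted.
The walk leaves the row after an almost surely finite number of steps, so the ends of the range $1,\ldots,n$ affect a vanishing fraction of trajectories as $n \to \infty$.
Two blocks of scatterers with transmission probabilities $T_1$ and $T_2$ combine to $T = T_1 T_2/[1 - (1-T_1)(1-T_2)]$, which means that $1/T - 1$ is additive.
Hence $\epsilon \to \varphi/[1 + bs/(1-s)]$.
Letting $b \to \infty$ at fixed $\xi = b\theta$, we obtain
\begin{align}
\Sirr = 0, \qquad \av{M} \leq \varphi \xi, \qquad \epsilon \to \frac{\varphi}{1+\xi} .
\end{align}

Because $\ell = 0$, an inequality $\ell \geq \Wc^\eta$ can only hold with $\eta \geq \varphi$.
For large $\xi$, we have $\epsilon \ll \varphi$ and $\epsilon \av{M} \leq \varphi^2$, and $\varphi$ can be chosen as small as we like.
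In a bound that is independent of the graph, the coefficient of $\sqrt{\epsilon \av{M}}$ can therefore not be lowered and its exponent cannot be raised.
The example also shows that the prefactor of $\epsilon$ in the second expression for $\eta$ has to grow with $N$.

\section{Discussion}

Specifying which input goes to which output leaves the functional form of Dechant's formula intact, but changes the distance that enters it.
The new distance counts the detours that are needed to keep different messages apart.
As a result, a logically reversible gate has a strictly positive minimal dissipation at any finite activity, even if it does not change the distribution at all.
For $m \gg \Wc$, this cost is approximately $2\Wc^2/m$.
As shown in Appendix~\ref{app-overlap}, the same formula covers overlapping initial distributions whenever the targets retain all information about them.

Several questions remain.
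First, we have not determined the exact minimum at a fixed nonzero error, or for maps that are intended to be noisy.
Section~\ref{sec-exchanger} shows that mixing at equilibrium then becomes a resource.
Second, we made no attempt to optimize the constant $16^{N+3}$, and its true growth with $N$ is open.
Third, as in Ref.~\cite{Dec22}, the optimal protocols require control over individual edges, and their rates grow without bound as the error vanishes.
With restricted control, \Eq{finite-error} remains valid but need not be attainable.

\appendix

\section{Proof of \Eq{beta-finite}} \label{app-crossing}

Fix a label $a$, and write $u_t(j) = u_t^a(j)$ and $v_t = u_t(Z_t)$.
We refer to the $N$ continuous functions $t \mapsto u_t(j)$ as \emph{curves}, and define
\begin{align}
Q^a(s,t) = \int_s^t \! dt' \sum_{i,j} F_{t'}(i,j) \big( u_{t'}(i) - u_{t'}(j) \big)^2 .
\end{align}
We use two properties of $v_t$.
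First, let $\psi$ be a function with a Lipschitz derivative.
Since $Z_t$ has the distribution $\bm{p}_t$, \Eq{backward} gives
\begin{align}
d_t \av{\psi(v_t)} = \sum_{i,j} F_t(i,j) \Big[ \psi(u_t(i)) - \psi(u_t(j)) - \psi'(u_t(j)) \big( u_t(i) - u_t(j) \big) \Big] ,
\end{align}
and therefore
\begin{align}
\big| \av{\psi(v_t)} - \av{\psi(v_s)} \big| \leq \tfrac12 \Vert \psi'' \Vert_\infty \, Q^a(s,t) . \label{prop-1}
\end{align}
Second, the fluxes of $Z$ are bounded by $F_t(i,j)$, so
\begin{align}
\Prob \big( v \ \text{has a jump of size at least} \ L \ \text{in} \ (s,t] \big) \leq Q^a(s,t)/L^2 . \label{prop-2}
\end{align}

We say that $v$ \emph{crosses} an open interval $I$ during $[s,t]$ if, at two times in $[s,t]$, it lies outside $I$ on opposite sides.
We claim the following.
If $I$ has length $L$ and contains at most $n$ curves at each time in $[s,t]$, then
\begin{align}
\Prob \big( v \ \text{crosses} \ I \ \text{during} \ [s,t] \big) \leq c_n \frac{Q^a(s,t)}{L^2} + n \Prob(v_s \in I) , \label{crossing}
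\end{align}
where $c_0 = 1$ and $c_n = 16 c_{n-1} + 640 n$.

It suffices to prove this when $p_t(j) \geq p_* > 0$ for all $t$ and $j$.
To see why, replace $Z$, with probability $\kappa$, by the original process started from the uniform distribution.
The distribution of this mixture solves the original master equation and is bounded away from zero, since the rates are bounded.
Equations~(\ref{prop-1}) and (\ref{prop-2}) hold for the mixture with the corresponding fluxes, and the proof below uses no other information about the dynamics.
We can then let $\kappa \to 0$ in \Eq{crossing}.

We proceed by induction on $n$.
For $n = 0$, each curve stays on one side of $I$.
A crossing requires a jump of size at least $L$, and \Eq{prop-2} gives the claim.

For $n \geq 1$, shift the axis so that $I = (0,L)$, and let $C = [L/8,7L/8]$.
We divide $[s,t]$ into periods $[s_k,s_{k+1}]$ with $s_0 = s$.
For each period we choose an open interval $I_k \subset C$ of length $L/4$ that contains at most $n-1$ curves throughout the period.
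Let $m_k = \Prob(v_{s_k} \in C)$.
There are two cases, and in both the period ends at $t$ if the stated condition is not met earlier.

(i) If $m_k > 0$, the period ends when $Q^a(s_k,\cdot)$ reaches $m_k L^2/512$.
At time $s_k$, one of the two closed halves of $C$ has probability at least $m_k/2$.
By symmetry, let it be $[L/8,L/2]$.
Choose a piecewise quadratic function $0 \leq \psi \leq 1$ that equals one on this half, vanishes outside $(0,5L/8)$ and has $\Vert \psi'' \Vert_\infty = 256/L^2$.
By \Eq{prop-1}, $\av{\psi(v)} \geq m_k/2 - m_k/4 > 0$ throughout the period.
Thus there is always a curve in $(0,5L/8)$, and we can take $I_k = (5L/8,7L/8)$.

(ii) If $m_k = 0$, then no curve is in $C$ at time $s_k$.
The period ends when a curve first touches $C$.
Until then, $I_k = (5L/8,7L/8)$ contains no curve.

A period of type (ii) is either the last one or is followed by one of type (i).
A period of type (i) that is not the last one increases $Q^a$ by at least $p_* L^2/512$.
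The number $r$ of periods is therefore finite.
All periods but the last satisfy $m_k \leq 512 \, Q^a(s_k,s_{k+1})/L^2$.
For the last one, we apply \Eq{prop-1} on $[s,s_{r-1}]$ to a function $0 \leq \psi \leq 1$ that equals one on $C$, vanishes outside $I$ and has $\Vert \psi'' \Vert_\infty = 256/L^2$.
This gives $m_{r-1} \leq \Prob(v_s \in I) + 128 \, Q^a(s,t)/L^2$, and so
\begin{align}
\sum_{k=0}^{r-1} m_k \leq \Prob(v_s \in I) + 640 \, \frac{Q^a(s,t)}{L^2} . \label{mass-sum}
\end{align}

Now suppose that $v$ crosses $I$, and that $v_{s_k} \notin C$ for all $k < r$.
List the two times that witness the crossing together with all $s_k$ between them.
At each listed time, $v$ is either below or above $C$.
There must be two consecutive listed times at which it is on opposite sides.
These lie in a common period $k$, during which $v$ crosses $I_k$.
The union bound and the induction hypothesis, with $\Prob(v_{s_k} \in I_k) \leq m_k$, thus bound the crossing probability by
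\begin{align}
\sum_{k=0}^{r-1} \bigg[ m_k + 16 c_{n-1} \frac{Q^a(s_k,s_{k+1})}{L^2} + (n-1) m_k \bigg]
= 16 c_{n-1} \frac{Q^a(s,t)}{L^2} + n \sum_{k=0}^{r-1} m_k .
\end{align}
Together with \Eq{mass-sum}, this proves \Eq{crossing}.
Solving the recursion, we have $c_n \leq 16^n (1 + 640 \sum_{k \geq 1} k \, 16^{-k}) \leq 47 \cdot 16^n$.

We apply the claim with $n = N$, $I = (5/8,7/8)$ and $[s,t] = [0,\tau]$.
By \Eq{outside}, a bad trajectory with label $a$ has $v_t \leq 1/2$ or $v_{t-} \leq 1/2$ at some time.
Hence it either starts with $v_0 < 7/8$ or crosses $I$.
By \Eq{readout} and Markov's inequality, the first alternative has a probability of at most $8\epsilon$, summed over all labels.
For the second, note that $\av{v_t}$ is constant and $v_\tau \in \lbrace 0,1 \rbrace$, so that $Q^a(0,\tau) = \av{v_\tau^2} - \av{v_0^2} = \av{v_0(1-v_0)}$.
Since $v(1-v) \geq 7/64$ on $I$, we have $\Prob(v_0 \in I) \leq (64/7) \, Q^a(0,\tau)$.
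Finally, $\sum_a Q^a(0,\tau) = Q \leq 2\epsilon$ by \Eq{qv}.
Altogether,
\begin{align}
\beta + \epsilon \leq 9 \epsilon + 2 \epsilon \Big( 16 \cdot 47 \cdot 16^N + \tfrac{64}{7} N \Big) \leq 16^{N+3} \epsilon .
\end{align}

\section{Overlapping initial distributions} \label{app-overlap}

Suppose that one protocol has to take each of finitely many probability vectors $\bm{\mu}_\alpha$ to a target $\bm{\nu}_\alpha$, with no condition on the supports.
Let $\alpha$ occur with probability $w_\alpha > 0$, and set $\bm{\mu} = \sum_\alpha w_\alpha \bm{\mu}_\alpha$ and $\bm{\nu} = \sum_\alpha w_\alpha \bm{\nu}_\alpha$.
The average number of transitions is that of the mixture $\bm{\mu}$.
The average entropy production is that of the mixture plus the decrease of the mutual information between $\alpha$ and the state \cite{Kol17}.
If the targets carry less information about $\alpha$ than the initial vectors, the dissipation thus cannot vanish at any activity, and if they carry more, the task is impossible.
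We consider the remaining case of equal information.

On the supports of $\bm{\mu}$ and $\bm{\nu}$, define the posterior vectors $r_\alpha(j) = w_\alpha \mu_\alpha(j)/\mu(j)$ and $r'_\alpha(i) = w_\alpha \nu_\alpha(i)/\nu(i)$.
We use their distinct values as labels, and let $\bm{\mu}^a$ and $\bm{\nu}^a$ be the restrictions of $\bm{\mu}$ and $\bm{\nu}$ to the states with posterior $a$.
Let $T$ be any stochastic matrix with $T \bm{\mu}_\alpha = \bm{\nu}_\alpha$ for all $\alpha$.
Under the joint probability $T(i,j) \mu(j)$, the conditional mean of $\bm{r}(j)$ given $i$ is $\bm{r}'(i)$.
Equal information means that $\bm{r}$ and $\bm{r}'$ have the same mean Shannon entropy.
By strict concavity, $\bm{r}(j) = \bm{r}'(i)$ whenever $T(i,j) \mu(j) > 0$, and so $T \bm{\mu}^a = \bm{\nu}^a$ for all $a$.
Conversely, $\bm{\mu}_\alpha$ and $\bm{\nu}_\alpha$ are the same linear combination of the $\bm{\mu}^a$ and of the $\bm{\nu}^a$, so the latter condition implies the former.

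The set of stochastic matrices is compact.
A sequence of protocols therefore has vanishing error for the original problem if and only if it has vanishing error for the labeled task, and the information loss along such a sequence tends to zero.
Consequently, the minimum of the average entropy production is given by \Eq{main} for this labeled task.
If $\Vert \bm{\mu}^a \Vert_1 \neq \Vert \bm{\nu}^a \Vert_1$ for some $a$, the problem has no solution.

\end{document}
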